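\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\vphi}{\varphi}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\sinc}{\operatorname{sinc}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,{\rm d}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}{Example}
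\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Christoffel--Darboux kernel for periodic modulations]
{Asymptotics of the Christoffel--Darboux kernel for periodic modulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of \'Swiderski and Trojan on the scaling limit of the
Christoffel--Darboux kernel for periodically modulated Jacobi parameters whose transfer matrices over a period tend
to $\pm\Id$. On the way we prove their bounds for generalized eigenvectors, their formula for the density of the
orthogonality measure, and their asymptotics of the polynomials. The argument rests on one scalar recurrence and the
Christoffel--Darboux formula. It does not need the assumption $a_{n+N} - a_n \to 0$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(p_n : n \in \NN_0)$ be the orthonormal polynomials of a probability measure $\mu$ on $\RR$ which has infinite
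support and finite moments. They are determined by the \emph{Jacobi parameters} $a_n > 0$ and $b_n \in \RR$ through
$p_0 = 1$, $p_1(x) = (x-b_0)/a_0$, and the recurrence
\begin{equation}
	\label{eq:rec}
	x u_n = a_n u_{n+1} + b_n u_n + a_{n-1} u_{n-1}, \qquad n \geq 1,
\end{equation}
satisfied by $u_n = p_n(x)$. Our subject is the \emph{Christoffel--Darboux kernel}
\[
	K_n(x, y) = \sum_{j=0}^n p_j(x) p_j(y).
\]
For regular measures with compact support, its scaling limit near a point where the density is continuous and positive
is described by $\sinc t = (\sin t)/t$, see Lubinsky \cite{Lubinsky2009}, Totik \cite{Totik2009}, and the survey
\cite{Simon2008}.

We start from the Jacobi parameters instead, and we let them be unbounded. They always admit an orthogonality measure,
and by Carleman's criterion \cite[Corollary 6.19]{Schmudgen2017} it is unique if $\sum_n 1/a_n = \infty$. Fix
$N \in \NN$. Following Janas and Naboko \cite{JanasNaboko2002}, the parameters are called \emph{$N$-periodically
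modulated} if
\begin{equation}
	\label{eq:mod}
	a_n \to \infty, \qquad
	\frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
	\frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \to 0
\end{equation}
for some $N$-periodic sequences $\alpha_n > 0$ and $\beta_n \in \RR$. In this case the transfer matrices
\[
	X_n = B_{n+N-1} \cdots B_{n+1} B_n,
	\qquad\text{where}\qquad
	B_j(x) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{j-1}}{a_j} & \frac{x-b_j}{a_j}
	\end{pmatrix},
\]
converge along multiples of $N$ to a matrix $\frakX$ independent of $x$. \'Swiderski and Trojan found the scaling limit
of $K_n$, under regularity assumptions, when $|\tr \frakX| < 2$ in \cite{ChristoffelI}, when $\frakX = \pm\Id$ in
\cite{ChristoffelII}, and when $\frakX$ is similar to a non-trivial Jordan block in \cite{Jordan}. The purpose of this
article is to give a simple proof of the four main results of \cite{ChristoffelII}.

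To state them, we call any non-zero real solution of \eqref{eq:rec} a \emph{generalized eigenvector} associated with
$x \in \RR$, and we write $\discr Y = (\tr Y)^2 - 4 \det Y$. Fix $\sigma \in \{-1, 1\}$ and
$r \in \{0, 1, \ldots, N-1\}$, and put
\[
	R_n = a_{n+N-1} (X_n - \sigma \Id).
\]
Our standing hypothesis is that, for some compact interval $K_0$ with non-empty interior,
\begin{equation}
	\label{eq:H}
	\tag{H}
	\lim_{k \to \infty} a_{kN+r-1} = \infty
	\qquad\text{and}\qquad
	\sum_{k=1}^\infty \sup_{x \in K_0} \big\| R_{(k+1)N+r}(x) - R_{kN+r}(x) \big\| < \infty.
\end{equation}
As we show in Section \ref{sec:prelim}, it implies that $\mu$ is unique and that the limit
$\calR(x) = \lim_{k} R_{kN+r}(x)$ exists for every $x$. Let
\[
	h = \discr \calR, \qquad \Lambda = \{ x \in \RR : h(x) < 0 \}.
\]
The first theorem gives the size of the solutions of \eqref{eq:rec}.

\begin{mainthm}
	\label{thm:A}
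	Assume \eqref{eq:H}, and let $K \subset \Lambda$ be compact. There is $C > 1$ such that
	\[
		C^{-1} (u_0^2 + u_1^2) \leq a_{kN+r-1} \big( u_{kN+r-1}^2 + u_{kN+r}^2 \big) \leq C (u_0^2 + u_1^2)
	\]
	for all $k \geq 1$ and all generalized eigenvectors $(u_n)$ associated with points of $K$.
\end{mainthm}

The second one recovers the measure from the \emph{$N$-shifted Tur\'an determinants}
$D_n = p_n p_{n+N-1} - p_{n-1} p_{n+N}$.

\begin{mainthm}
	\label{thm:B}
	Assume \eqref{eq:H}. The limit
	\[
		g(x) = \lim_{k \to \infty} a_{(k+1)N+r-1}^2 \, |D_{kN+r}(x)|
	\]
	exists locally uniformly on $\Lambda$, and it is continuous and positive. The measure $\mu$ is absolutely continuous
	on $\Lambda$, and
	\[
		\mu'(x) = \frac{\sqrt{-h(x)}}{2 \pi g(x)}, \qquad x \in \Lambda.
	\]
\end{mainthm}

The third one describes the oscillations of the polynomials.

\begin{mainthm}
	\label{thm:C}
	Assume \eqref{eq:H}, and let $K \subset \Lambda$ be a compact interval. There are $M \geq 1$ and a continuous
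	function $\eta : K \to \RR$ such that
	\[
		\lim_{k \to \infty} \sup_{x \in K}
		\Bigg|
		\sqrt{a_{kN+r-1}} \, p_{kN+r}(x) -
		\sqrt{\frac{2 \big| [\calR(x)]_{2,1} \big|}{\pi \mu'(x) \sqrt{-h(x)}}}
		\sin \Big( \sum_{j=M+1}^k \theta_j(x) + \eta(x) \Big)
		\Bigg| = 0
	\]
	where
	\[
		\theta_j = \arccos \bigg( \frac{\tr X_{jN+r}}{2 \sqrt{\det X_{jN+r}}} \bigg).
	\]
\end{mainthm}

The principal result is the following universality limit.

\begin{mainthm}
	\label{thm:D}
	Let the Jacobi parameters be $N$-periodically modulated, and assume \eqref{eq:H} with $r = 0$. Put
	\[
		\rho_n = \sum_{j=0}^n \frac{\alpha_j}{a_j},
		\qquad
		\upsilon(x) = \frac{1}{4 \pi N \alpha_{N-1}} \frac{|h'(x)|}{\sqrt{-h(x)}}.
	\]
	Then, locally uniformly in $(x, u, v) \in \Lambda \times \CC^2$,
	\[
		\lim_{n \to \infty} \frac{1}{\rho_n} K_n \Big( x + \frac{u}{\rho_n}, x + \frac{v}{\rho_n} \Big)
		=
		\frac{\upsilon(x)}{\mu'(x)} \sinc \big( (u-v) \pi \upsilon(x) \big).
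	\]
\end{mainthm}

These statements contain Theorems A--D of \cite{ChristoffelII}. There, in addition to \eqref{eq:H}, the sequence
$(X_{kN+r})$ is assumed to have bounded variation, and Theorems B--D require $a_{(k+1)N+r-1} - a_{kN+r-1} \to 0$.
Moreover, Theorem D is stated there for real $u, v$, with the hypotheses imposed on all $N$ residue classes. The
condition $\frakX = \sigma \Id$ is a consequence of \eqref{eq:H}. For the limiting distribution of zeros, the
assumption $a_{n+N} - a_n \to 0$ was already removed in \cite{Zeros}.

The proof in \cite{ChristoffelII} has four stages and draws on several earlier articles, among them
\cite{PeriodicII, PeriodicIII, Slowly, ChristoffelI}. First, the Tur\'an determinants are shown to converge. Second,
$\mu$ is approximated by measures with eventually periodic parameters, following
\cite{GeronimoVanAssche1991, AptekarevGeronimo2016}. Third, the polynomials are treated by a matrix diagonalization,
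and their amplitude is found by using the approximation again. Fourth, the resulting products of sines are summed in
each residue class. This takes two lemmas on oscillatory sums and an identity between two formulas for $\upsilon$.
Part of the fourth stage can now be replaced by a theorem of Eichinger, Luki\'c and Simanek \cite{ELS}, which derives
the sine kernel from the boundary behaviour of the Stieltjes transform of $\mu$; see also \cite{ELW}. That theorem
relies on de Branges' theory of canonical systems and works at the scale $K_n(x,x)$, so Theorem \ref{thm:B} and the
asymptotics of $K_n(x,x)$ must still be supplied.

Our proof runs as follows. A suitable complex combination $p_n + \zeta p_{n-1}$ is rotated by $X_n$, up to
normalization and a summable error. Its modulus gives Theorem \ref{thm:A} and the limit of the Tur\'an determinants.
If $\zeta$ is frozen, the same modulus is the denominator of an explicit measure whose first moments are those of
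$\mu$, and this identifies $\mu'$. Finally, the Christoffel--Darboux formula expresses $K_n$ off the diagonal as a
single sine, whose frequency is visibly $\pi \upsilon$. The diagonal comes from analyticity. Thus we need neither
periodic approximations nor oscillatory sums. Besides textbook analysis, we quote only Carleman's criterion and the
Christoffel--Darboux formula.

The individual tools are known. The complex combination is a Pr\"ufer variable, cf.\ \cite{KRS, LukicOng}, adapted to
a slowly varying eigenbasis as in \cite{Stolz1994}. A closely related combination, and the idea of diagonalizing $R_n$
in place of $X_n$, appear in \cite{ChristoffelII}. Lemma \ref{lem:BS} is a version of Carmona's formula
\cite{Carmona1983}, see Simon \cite{Simon2007} and Lubinsky \cite{Lubinsky2010}; such formulas are used to estimate
densities in, for example, \cite{KLS}. Claim \ref{clm:bound} adapts an estimate of Avila, Last and Simon
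\cite[Theorem 3]{ALS}, and the passage to the diagonal by analyticity is used by Breuer \cite{Breuer2011}. We include
the proofs of all of these steps. Our contribution is their combination, and in particular the freezing argument in
Proposition \ref{prop:density}.

Section \ref{sec:prelim} collects elementary identities. In Section \ref{sec:turan} we study the scalar recurrence and
prove Theorem \ref{thm:A}. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:measure},
\ref{sec:poly} and \ref{sec:univ}, respectively.

\subsection*{Notation}
Entries of vectors and matrices are denoted by $[w]_j$ and $[Y]_{j,l}$, and $\det(w, w')$ is the determinant of the
matrix with columns $w, w'$. Constants $C$, and those implicit in $O(\cdot)$, may depend on the Jacobi parameters and
on the compact sets under consideration. We write $A \asymp B$ if $C^{-1} B \leq A \leq C B$.

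\section{Preliminaries}
\label{sec:prelim}
From now on \eqref{eq:H} is in force. For $k \geq 1$ put
\[
	n_k = kN + r, \qquad
	c_k = a_{n_k - 1}, \qquad
	\gamma_k = \frac{1}{\sqrt{c_k c_{k+1}}}, \qquad
	\Gamma_k = \sum_{j=1}^k \gamma_j, \qquad
	h_k = \discr R_{n_k},
\]
and let $\delta_k = \sum_{j \geq k} \sup_{K_0} \| R_{n_{j+1}} - R_{n_j} \|$. The entries of $R_n$ are polynomials of
degree at most $N$, and all norms on a finite-dimensional space are equivalent. Hence, replacing $K_0$ by any compact
subset of $\CC$ increases $\delta_k$ by at most a constant factor. In particular, $R_{n_k} \to \calR$ and $h_k \to h$
locally uniformly on $\CC$, together with their derivatives.

Since $\det X_{n_k} = c_k / c_{k+1}$, taking determinants in $X_{n_k} = \sigma \Id + c_{k+1}^{-1} R_{n_k}$ gives
\[
	c_k - c_{k+1} = \sigma \tr R_{n_k} + c_{k+1}^{-1} \det R_{n_k} = O(1).
\]
Therefore $c_{k+1} / c_k \to 1$ and $c_k = O(k)$. It follows that $\Gamma_k \to \infty$, and that $\mu$ is unique by
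Carleman's criterion. We normalize the transfer matrices by setting
\begin{equation}
	\label{eq:T}
	T_k = \sqrt{c_{k+1} / c_k} \, X_{n_k} = \sigma \sqrt{c_{k+1} / c_k} \, \Id + \gamma_k R_{n_k}.
\end{equation}
Then $\det T_k = 1$, $\discr T_k = \gamma_k^2 h_k$, and $T_k \to \sigma \Id$ locally uniformly. At real points where
$h_k < 0$, the eigenvalues of $T_k$ are $e^{\pm i \theta_k}$ with $\theta_k \in (0, \pi)$ as in Theorem \ref{thm:C}, and
\begin{equation}
	\label{eq:theta}
	\cos \theta_k = \tfrac{1}{2} \tr T_k, \qquad
	\sin \theta_k = \tfrac{1}{2} \gamma_k \sqrt{-h_k}.
\end{equation}
For a generalized eigenvector, and for the polynomials, we write
\[
	w_k = \sqrt{c_k} \begin{pmatrix} u_{n_k - 1} \\ u_{n_k} \end{pmatrix},
	\qquad
	P_k = \sqrt{c_k} \begin{pmatrix} p_{n_k - 1} \\ p_{n_k} \end{pmatrix},
\]
so that $w_{k+1} = T_k w_k$ and $P_{k+1} = T_k P_k$.

Next, for $\tau \in \CC \setminus \RR$ let $\ell_\tau(w) = \tau [w]_1 + [w]_2$. For $w, w' \in \RR^2$ we have
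\begin{equation}
	\label{eq:wr}
	\Im \big( \ell_\tau(w) \overline{\ell_\tau(w')} \big) = \Im \tau \cdot \det(w, w').
\end{equation}
Taking for $w'$ the standard basis vectors, we get
\begin{equation}
	\label{eq:inv}
	[w]_1 = \frac{\Im \ell_\tau(w)}{\Im \tau}, \qquad
	[w]_2 = -\frac{\Im \big( \overline{\tau} \, \ell_\tau(w) \big)}{\Im \tau}.
\end{equation}
In particular, $|\ell_\tau(w)| \asymp \|w\|$ for real $w$, uniformly for $\tau$ in compact subsets of
$\CC \setminus \RR$.

Let $Y$ be a real matrix with $\discr Y = ([Y]_{1,1} - [Y]_{2,2})^2 + 4 [Y]_{1,2} [Y]_{2,1} < 0$. Then
$[Y]_{1,2} \neq 0$, and we set
\[
	Z(Y) = \frac{[Y]_{1,1} - [Y]_{2,2} + i \sqrt{-\discr Y}}{2 [Y]_{1,2}}.
\]
This number is a root of $[Y]_{1,2} \tau^2 - ([Y]_{1,1} - [Y]_{2,2}) \tau - [Y]_{2,1}$. Consequently
$|Z(Y)|^2 = -[Y]_{2,1} / [Y]_{1,2}$, and $(Z(Y), 1)$ is a left eigenvector of $Y$:
\begin{equation}
	\label{eq:eig}
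	\ell_{Z(Y)}(Y w) = \tfrac{1}{2} \big( \tr Y + i \sqrt{-\discr Y} \big) \, \ell_{Z(Y)}(w).
\end{equation}
On $\Lambda$ we define the smooth non-real function $\zeta = Z(\calR)$.

Lastly, we recall the Christoffel--Darboux formula (see, e.g., \cite{Simon2008}),
\begin{equation}
	\label{eq:CD}
	(x - y) K_{n-1}(x, y) = a_{n-1} \big( p_n(x) p_{n-1}(y) - p_{n-1}(x) p_n(y) \big), \qquad x, y \in \CC.
\end{equation}

\section{Generalized eigenvectors and Tur\'an determinants}
\label{sec:turan}
Part (i) of the next proposition is Theorem \ref{thm:A}.

\begin{proposition}
	\label{prop:main}
	Let $K \subset \Lambda$ be compact.
	\begin{enumerate}[\rm (i)]
		\item We have $\|w_k\| \asymp \|(u_0, u_1)\|$, uniformly in $k \geq 1$ and in generalized eigenvectors
		associated with points of $K$.
		\item There are $M \geq 1$ and a continuous $\vphi : K \to \CC \setminus \{0\}$ such that for $k \geq M$,
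		uniformly on $K$, we have $h_k < 0$ and
		\begin{equation}
			\label{eq:main}
			\ell_{\zeta}(P_k) = e^{i \Theta_k} \vphi + O(\delta_k),
			\qquad\text{where}\qquad
			\Theta_k = \sum_{j=M}^{k-1} \theta_j.
		\end{equation}
	\end{enumerate}
\end{proposition}
\begin{proof}
	For $M$ large, the matrices $R_{n_k}(x)$, $k \geq M$, $x \in K$, lie in a compact subset of the open set
	$\{ Y : \discr Y < 0 \}$, on which $Z$ is smooth. Hence the numbers $\zeta_k = Z(R_{n_k})$ stay in a compact subset
	of $\CC \setminus \RR$, and
	\begin{equation}
		\label{eq:bv}
		\sum_{j \geq k} \sup_K |\zeta_{j+1} - \zeta_j| = O(\delta_k).
	\end{equation}
	Put $z_k = \ell_{\zeta_k}(w_k)$, so that $|z_k| \asymp \|w_k\| \neq 0$. By \eqref{eq:T} we have $Z(T_k) = \zeta_k$,
	thus \eqref{eq:eig} gives $\ell_{\zeta_k}(w_{k+1}) = e^{i \theta_k} z_k$. Using \eqref{eq:inv}, we obtain
	\[
		z_{k+1} = e^{i \theta_k} z_k + (\zeta_{k+1} - \zeta_k) [w_{k+1}]_1 = e^{i \theta_k} z_k (1 + \epsilon_k),
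		\qquad
		|\epsilon_k| \leq \frac{|\zeta_{k+1} - \zeta_k|}{|\Im \zeta_k|}.
	\]
	Increase $M$ so that the last bound is at most $\frac{1}{2}$ on $K$ for $k \geq M$. By \eqref{eq:bv}, the product in
	\[
		e^{-i \Theta_k} z_k = z_M \prod_{j=M}^{k-1} (1 + \epsilon_j)
	\]
	is bounded and bounded away from zero, and it converges uniformly with error $O(\delta_k)$. Thus
	$\|w_k\| \asymp \|w_M\|$ for $k \geq M$. For $k \leq M$ the map $(u_0, u_1) \mapsto w_k$ is invertible and continuous
	in $x$, and (i) follows. For $w_k = P_k$ the left-hand side is continuous in $x$, and we let $\vphi$ be its limit.
	Since $P_k$ is bounded on $K$ and $\zeta - \zeta_k = O(\delta_k)$, we get (ii).
\end{proof}

Note that $|\vphi| = \lim_k |\ell_\zeta(P_k)|$ depends neither on $K$ nor on $M$. It is therefore a continuous positive
function on all of $\Lambda$.

\begin{corollary}
	\label{cor:turan}
	Locally uniformly on $\Lambda$,
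	\[
		\lim_{k \to \infty} c_{k+1}^2 D_{n_k} = \frac{\sqrt{-h}}{2 \Im \zeta} |\vphi|^2.
	\]
\end{corollary}
\begin{proof}
	We have $c_k D_{n_k} = \det(X_{n_k} P_k, P_k) = c_{k+1}^{-1} \det(R_{n_k} P_k, P_k)$. Hence, by \eqref{eq:wr} and
	\eqref{eq:eig},
	\[
		c_{k+1}^2 D_{n_k} = \det(\calR P_k, P_k) + o(1) = \frac{\sqrt{-h}}{2 \Im \zeta} |\ell_\zeta(P_k)|^2 + o(1).
		\qedhere
	\]
\end{proof}

\section{Approximation of the measure}
\label{sec:measure}
The following known lemma \cite{Simon2007, Lubinsky2010} uses nothing but the uniqueness of $\mu$.

\begin{lemma}
	\label{lem:BS}
	For every fixed $\tau \in \CC \setminus \RR$, the measures
	\[
		{\rm d} \mu_{n, \tau}(x) = \frac{|\Im \tau|}{\pi a_{n-1}} \frac{{\rm d} x}{|p_n(x) + \tau p_{n-1}(x)|^2}
	\]
	converge weakly to $\mu$ as $n \to \infty$.
\end{lemma}
\begin{proof}
	We may assume that $\Im \tau > 0$. Let $E = p_n + \tau p_{n-1}$ and $E^* = p_n + \overline{\tau} p_{n-1}$. By
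	\eqref{eq:CD}, $\Im \big( p_n(z) \overline{p_{n-1}(z)} \big) > 0$ when $\Im z > 0$. Moreover, $p_n$ and $p_{n-1}$ have
	no common zeros. So $E$ has no zeros in the closed upper half-plane, and $E^*$ has none in the closed lower one. Also,
	\[
		K_{n-1}(x, y) = \frac{a_{n-1}}{2 i \Im \tau} \cdot \frac{E^*(x) E(y) - E(x) E^*(y)}{x - y}.
	\]
	Hence, for $j < n$ and $\Im y > 0$,
	\[
		\int_\RR p_j(x) K_{n-1}(x, y) \ud \mu_{n, \tau}(x)
		=
		\frac{1}{2 \pi i} \int_\RR \frac{p_j(x)}{x - y} \bigg( \frac{E(y)}{E(x)} - \frac{E^*(y)}{E^*(x)} \bigg) \ud x
		= p_j(y).
	\]
	Indeed, both terms are $O(|x|^{-2})$, and we close the contour upwards for the first and downwards for the second.
	Comparing the coefficients of $p_0(y), \ldots, p_{n-1}(y)$, we see that $p_0, \ldots, p_{n-1}$ are orthonormal for
	$\mu_{n, \tau}$. Thus $\mu_{n, \tau}$ and $\mu$ have the same moments up to order $2n - 2$. Consequently, the sequence
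	$(\mu_{n, \tau})$ is tight, and each of its weak limit points has the moments of $\mu$, so it equals $\mu$.
\end{proof}

\begin{proposition}
	\label{prop:density}
	The measure $\mu$ is absolutely continuous on $\Lambda$, with density
	\begin{equation}
		\label{eq:density}
		\mu' = \frac{|\Im \zeta|}{\pi |\vphi|^2}.
	\end{equation}
\end{proposition}
\begin{proof}
	Denote the right-hand side by $f$, and let $K \subset \Lambda$ be a compact interval. For $x \in \RR$ and $y \in K$
	put
	\[
		f_k(x, y) = \frac{|\Im \zeta(y)|}{\pi |\ell_{\zeta(y)}(P_k(x))|^2}.
	\]
	For fixed $y$, Lemma \ref{lem:BS} says that $f_k(x, y) \ud x \to {\rm d} \mu(x)$ weakly. By \eqref{eq:main},
	$f_k(x, x) \to f(x)$ uniformly on $K$. Since $\|P_k\| \asymp 1$ on $K$, and $\zeta$ is smooth and non-real,
	\[
		|f_k(x, y) - f_k(x, x)| \leq C |x - y|, \qquad x, y \in K, \quad k \geq 1.
	\]
	Let $\chi \geq 0$ be continuous and supported in $K$. If its support lies within distance $\varepsilon$ of some
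	$y \in K$, then
	\[
		\bigg| \int \chi \ud \mu - \int \chi f \ud x \bigg|
		=
		\lim_{k \to \infty} \bigg| \int \chi(x) \big( f_k(x, y) - f_k(x, x) \big) \ud x \bigg|
		\leq
		C \varepsilon \int \chi \ud x.
	\]
	By a partition of unity, the inequality between the outer terms holds without the restriction on the size of the
	support. Letting $\varepsilon \to 0$ finishes the proof.
\end{proof}

Theorem \ref{thm:B} is the conjunction of Corollary \ref{cor:turan} and Proposition \ref{prop:density}.

\section{Asymptotics of the polynomials}
\label{sec:poly}
\begin{proof}[Proof of Theorem \ref{thm:C}]
	Take $M$ and $\vphi$ from Proposition \ref{prop:main}. Since $e^{-i \theta_k} \to \sigma$, formulas \eqref{eq:inv} and
	\eqref{eq:main} give, uniformly on $K$,
	\[
		\sqrt{c_k} \, p_{n_k} = \Im \bigg( \psi \exp \Big( i \sum_{j=M+1}^k \theta_j \Big) \bigg) + o(1),
		\qquad\text{where}\qquad
		\psi = -\sigma e^{i \theta_M} \frac{\overline{\zeta} \vphi}{\Im \zeta}.
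	\]
	The function $\psi$ is continuous and has no zeros on the interval $K$, so it has a continuous argument $\eta$.
	Finally, $|\zeta|^2 = |[\calR]_{2,1} / [\calR]_{1,2}|$ and $2 |\Im \zeta| = \sqrt{-h} / |[\calR]_{1,2}|$. Hence, by
	\eqref{eq:density},
	\[
		|\psi|^2 = \frac{|\zeta|^2}{\pi \mu' |\Im \zeta|} = \frac{2 |[\calR]_{2,1}|}{\pi \mu' \sqrt{-h}}.
		\qedhere
	\]
\end{proof}

\begin{remark}
	Both $c_{k+1} / c_k - 1$ and $e^{-i \theta_k} - \sigma$ are $O(1/c_k)$. Thus the errors in Theorems \ref{thm:B} and
	\ref{thm:C} are $O(\delta_k + 1/c_k)$. On $K$ we have
	$1/c_k \asymp \| X_{n_k} - \sigma \Id \| \leq \sum_{j \geq k} \| X_{n_{j+1}} - X_{n_j} \|$, so this also recovers the
	rates of convergence obtained in \cite{ChristoffelII}.
\end{remark}

\section{Universality limits}
\label{sec:univ}
\begin{proof}[Proof of Theorem \ref{thm:D}]
	Here $n_k = kN$. Throughout the proof $k = \lfloor n / N \rfloor$, and $n$ is large. By \eqref{eq:mod}, the ratio of
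	consecutive terms of $(\alpha_j / a_j)$ tends to $1$. So $\alpha_j / a_j = (1 + o(1)) \alpha_{N-1} \gamma_m$ for
	$mN \leq j < (m+1)N$, as $m \to \infty$. Since $\Gamma_k \to \infty$, we get
	\begin{equation}
		\label{eq:rho}
		\lim_{n \to \infty} \frac{\rho_n}{\Gamma_k} = N \alpha_{N-1}.
	\end{equation}
	Fix $x \in \Lambda$, a compact interval $K \subset \Lambda$ with $x$ in its interior, and points $x_n \in K$ tending
	to $x$. The asserted limit is continuous in $(x, u, v)$. It is therefore enough to show that the polynomials
	\[
		F_n(u, v) = \frac{1}{\rho_n} K_n \Big( x_n + \frac{u}{\rho_n}, x_n + \frac{v}{\rho_n} \Big)
	\]
	converge, locally uniformly on $\CC^2$, to
	$F(u, v) = \frac{\upsilon(x)}{\mu'(x)} \sinc \big( (u-v) \pi \upsilon(x) \big)$.

	\begin{claim}
		\label{clm:bound}
		For each $L > 0$ there is $C$ such that $|p_j(x_n + z / \rho_n)|^2 \leq C \gamma_m$ whenever $z \in \CC$,
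		$|z| \leq L$, $1 \leq m \leq k$, and $mN \leq j < (m+1)N$.
	\end{claim}
	Let $\Phi_1 = \Id$ and $\Phi_{m+1} = T_m(x_n) \Phi_m$. These matrices are uniformly bounded by Theorem \ref{thm:A},
	and so are their inverses, because $\det \Phi_m = 1$. For complex $|t| \leq 1$, the vectors
	$y_m = \Phi_m^{-1} P_m(x_n + t)$ satisfy
	\[
		y_{m+1} = y_m + \Phi_{m+1}^{-1} \big( T_m(x_n + t) - T_m(x_n) \big) \Phi_m y_m.
	\]
	By \eqref{eq:T} it follows that $\|y_{m+1}\| \leq (1 + C |t| \gamma_m) \|y_m\|$, whence
	$\|P_m(x_n + t)\| \leq C \exp(C |t| \Gamma_m)$. For $t = z / \rho_n$ and $m \leq k$ this is bounded, by
	\eqref{eq:rho}. Now $p_j$ is an entry of the vector obtained from $P_m / \sqrt{c_m}$ by applying fewer than $N$ of the
	matrices $B_l$. By \eqref{eq:mod} these are uniformly bounded on compact subsets of $\CC$. Since
	$1/c_m \asymp \gamma_m$, the claim follows.

	Claim \ref{clm:bound} and \eqref{eq:rho} show that $(F_n)$ is uniformly bounded on compact subsets of $\CC^2$. They
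	also show that replacing $K_n$ by $K_{kN-1}$ changes $F_n$ by $o(1)$.

	\begin{claim}
		\label{clm:off}
		There is $\kappa \in \{-1, 1\}$ such that $F_n(u, v) \to \kappa F(u, v)$ for all real $u \neq v$.
	\end{claim}
	Put $s_n = x_n + u / \rho_n$ and $t_n = x_n + v / \rho_n$. By \eqref{eq:main}, the boundedness of $P_k$, and the
	continuity of $\zeta$ and $\vphi$,
	\[
		\ell_{\zeta(x)}(P_k(s_n)) = e^{i \Theta_k(s_n)} \vphi(x) + o(1),
	\]
	and likewise at $t_n$. Hence, by \eqref{eq:CD} and \eqref{eq:wr},
	\begin{equation}
		\label{eq:sine}
		(u - v) F_n(u, v)
		= \det \big( P_k(t_n), P_k(s_n) \big) + o(1)
		= \frac{|\vphi(x)|^2}{\Im \zeta(x)} \sin \big( \Theta_k(t_n) - \Theta_k(s_n) \big) + o(1).
	\end{equation}
	By \eqref{eq:density}, the factor in front of the sine is $\pm 1 / (\pi \mu'(x))$. To find the phase, differentiate
	the second formula in \eqref{eq:theta}. Since $\cos \theta_j \to \sigma$, uniformly on $K$ we have
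	\[
		\frac{\theta_j'}{\gamma_j} = -\frac{h_j'}{4 \sqrt{-h_j} \cos \theta_j}
		\longrightarrow
		-\frac{\sigma h'}{4 \sqrt{-h}}.
	\]
	Summing over $j$ and using \eqref{eq:rho}, we see that
	$\Theta_k' / \rho_n \to -\sigma h' / (4 N \alpha_{N-1} \sqrt{-h})$ uniformly on $K$. By the mean value theorem,
	$\Theta_k(t_n) - \Theta_k(s_n) \to \pm (u - v) \pi \upsilon(x)$. Neither sign depends on $u$ or $v$, so the claim
	follows from \eqref{eq:sine}.

	By Montel's theorem, every subsequence of $(F_n)$ has a further subsequence converging locally uniformly on $\CC^2$.
	Its limit is entire and agrees with $\kappa F$ on a non-empty open subset of $\RR^2$, hence everywhere. Thus
	$F_n \to \kappa F$ locally uniformly. Finally, $F_n(0, 0) \geq 0$ forces $\kappa \upsilon(x) \geq 0$, and so
	$\kappa F = F$.
\end{proof}

We close with an example in which $a_{n+N} - a_n$ does not tend to zero.

\begin{example}
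	Let $a_n = n + 1$ and $b_n = (-1)^n$. Take $N = 2$, $\sigma = -1$, $r = 0$, $\alpha_n \equiv 1$ and
	$\beta_n \equiv 0$. For even $n$,
	\[
		R_n(x) =
		\begin{pmatrix}
			1 & x - 1 \\
			-x - 1 & 1
		\end{pmatrix}
		+ \frac{1}{n+1}
		\begin{pmatrix}
			1 & x - 1 \\
			x + 1 & x^2 - 1
		\end{pmatrix}.
	\]
	Hence \eqref{eq:H} holds and $h(x) = 4 (1 - x^2)$. Theorems \ref{thm:A}--\ref{thm:D} apply on
	$\Lambda = \RR \setminus [-1, 1]$, with $\rho_n \sim \log n$ and $\upsilon(x) = |x| / (2 \pi \sqrt{x^2 - 1})$.
\end{example}

\end{document}
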